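\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
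\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\title[Lattice counting]{Lattice counting on reductive homogeneous spaces:\\ power saving and the optimal mean error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count lattice points in the intrinsic balls of $G/H$, where $G$ is semisimple and $H$ is any reductive subgroup, and prove a power saving for the error. For an irreducible lattice with compact $H$-cycle, the saving in the mean is the exponent $1/p$ given by the spectral gap, and this is optimal in the tempered case. The pointwise saving is the smaller of $1/p$ and Selberg's exponent $1/(1+\dim G/K)$.
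\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice counting}
Throughout, $G$ is a connected linear semisimple Lie group without compact factors, and $H<G$ is a reductive algebraic subgroup for which $Z=G/H$ is not compact. We fix a lattice $\Gamma<G$ such that $\Gamma_H=\Gamma\cap H$ is a lattice in $H$. Haar measures are scaled to give $Y=G/\Gamma$ and $Y_H=H/\Gamma_H$ volume one, and $Z$ carries the quotient measure.

Let $K$ be a maximal compact subgroup whose Cartan involution preserves $H$, and put $d=\dim G/K$. The {\it intrinsic ball} $B_R\subset Z$ consists of the cosets $gH$ for which $Kg$ is at distance less than $R$ from the totally geodesic subspace $K\bs KH$ of $K\bs G$. Its volume is denoted by $|B_R|$. We study the counting function and its mean error,
$$N_R(g\Gamma)=\#\{\gamma\in\Gamma/\Gamma_H\mid g\gamma H\in B_R\},\qquad
\err(R,\Gamma)=\frac{\big\|N_R-|B_R|\big\|_{L^1(Y)}}{|B_R|}\,.$$

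Two spectral exponents will occur. Let $\pi$ be the regular representation on the space $L^2_0(Y)$ of functions with integral zero. We let $p(\Gamma)$ be the infimum of the $p\geq2$ such that $\la\pi(\cdot)v,w\ra\in L^p(G)$ for all $v,w\in L^2_0(Y)$ with $w$ fixed by $K$. It is finite for irreducible $\Gamma$, and it equals $2$ when the $K$-spherical spectrum of $L^2_0(Y)$ is tempered. For wavefront real spherical spaces there is also the exponent $p_H(\Gamma)$ of \cite{KSS1}, which measures integrability on $Z$. It is recalled in Section \ref{sec:Lp}.

\subsection{Previous works}
Asymptotic formulas for counting on $G/H$ go back to \cite{DRS}, \cite{EM} and \cite{EMS}. Power savings are known for symmetric spaces \cite{BO}, \cite{GN}, in negative curvature under a mixing hypothesis \cite{PP}, and for norm balls and certain tori \cite{Sa}.

Kr\"otz, Sayag and Schlichtkrull \cite{KSS1} considered the intrinsic balls of wavefront real spherical spaces. Suppose that $\Gamma$ is arithmetic and irreducible and that $Y_H$ is compact. Under an analytic assumption called Hypothesis A they proved
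\begin{equation}\label{old}
\err(R,\Gamma)\leq C|B_R|^{-\frac1{(2k+1)p}}\qquad(p>p_H(\Gamma)),
\end{equation}
where $k>d+1$ for compact $Y$, and $k$ is in general larger otherwise. In \cite{KSS2} they obtained a power saving for wavefront spaces without this hypothesis, from an inequality that loses derivatives. They also asked there whether $N_R\sim|B_R|$ holds for intrinsic balls on general homogeneous spaces.

Much more is known in real rank one. For $H=K$, after the small eigenvalues are accounted for, the pointwise error is $O(|B_R|^{1-1/(d+1)+\e})$. This is due to Selberg for the hyperbolic plane; see \cite{LP} and \cite{BMW} for the other spaces. The same exponent holds for geodesics in the hyperbolic plane \cite{Go} and for planes in hyperbolic $3$-space \cite{La}. Square-root bounds at almost every point were recently proved in real hyperbolic spaces by Chatzakos and Dimakis \cite{CD}, and for these geodesics and planes by Voskou \cite{V}. In higher rank, the method of \cite{GN} gives the pointwise saving $1/(p(d+1))$ for $H=K$ and $p>p(\Gamma)$. The stronger bounds of \cite{BGM}, \cite{BL} and \cite{CDK} concern special groups and other families of sets.

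\subsection{Main term counting}
Our first result needs no sphericity, compactness, arithmeticity or irreducibility. It answers the question of \cite{KSS2} for the spaces and balls considered here.

\begin{theoremA}\label{thmA}
There exist $\delta,C>0$ such that $\err(R,\Gamma)\leq C|B_R|^{-\delta}$ for all $R\geq1$, and
$$N_R(y)=|B_R|+O(|B_R|^{1-\delta})$$
locally uniformly in $y\in Y$.
\end{theoremA}

\subsection{Error terms}
The next theorem removes the factor $2k+1$ from \eqref{old}, together with the assumptions of Hypothesis A and arithmeticity.

\begin{theoremA}\label{thmB}
Assume that $\Gamma$ is irreducible and $Y_H$ is compact. Let $p>p(\Gamma)$. If $Z$ is a wavefront real spherical space, one may instead take any $p>\max\{2,p_H(\Gamma)\}$. Then the following hold for $R\geq1$.
\begin{enumerate}
\item We have
$$\Big\|\sup_{R\leq t\leq R+1}\big|N_t-|B_t|\big|\,\Big\|_{L^2(Y)}\leq C|B_R|^{1-\frac1p}.$$
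In particular
$$\err(R,\Gamma)\leq C|B_R|^{-\frac1p},$$
and $N_R(y)=|B_R|+O_y(|B_R|^{1-1/p})$ for almost every $y\in Y$.
\item Locally uniformly in $y\in Y$,
$$N_R(y)=|B_R|+O(|B_R|^{1-\delta}),\qquad\delta=\min\Big\{\frac1p,\frac1{d+1}\Big\}.$$
\end{enumerate}
\end{theoremA}

For example, if $G=\SL(n,\R)$ with $n\geq3$, then $p(\Gamma)\leq2(n-1)<d+1$. Hence $\delta=2/(n(n+1))$ for every lattice and every reductive $H$ with compact cycle. Theorem \ref{thm:q} gives explicit exponents for non-compact $Y_H$.

In the tempered case Theorem \ref{thmB}(1) gives square-root cancellation. No space admits a better exponent.

\begin{theoremA}\label{thmC}
For every $\e>0$ there is a $c>0$ such that for all large $R$
$$\sup_{|t-R|\leq1}\big\|N_t-|B_t|\big\|_{L^2(Y)}\geq c|B_R|^{\frac12-\e}.$$
If $Y$ is compact, then also $\sup_{|t-R|\leq1}\err(t,\Gamma)\geq c|B_R|^{-\frac12-\e}$.
\end{theoremA}

The proofs rest on the convexity of $K\bs KH$. It implies that in Mostow coordinates all derivatives cost only powers of $R$, even near the walls of the Weyl chambers. The characteristic function of $B_R$ can then be split at the frequency $e^{\e R}$. Below this frequency we factor it as a convolution and use the spectral gap. Above it we carry the boundary of $B_R$ back to a bounded radius by the wave equation and use only conservation of energy.

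The wave equation was applied to lattice counting in \cite{LP}. The progressing waves below are Hadamard's, and their use over long times in non-positive curvature goes back to B\'erard \cite{Be}. The passage from dyadic mean squares to a maximal inequality is the argument of \cite{CD} and \cite{V}.

\section{Reductive homogeneous spaces}

We write $A\lesssim B$ for $A\leq CB$. Implied constants may depend on the fixed data, such as $p$, $\e$ and orders of differentiation. They never depend on $R$ or on the parameters $T$, $M$, $\nu$ introduced below.

\subsection{Mostow coordinates}
Let $\gf=\kf+\sfr$ be the Cartan decomposition. We use the inner product on $\gf$ derived from any positive combination of the Killing forms of the simple ideals. Then $\ad X$ is symmetric for $X\in\sfr$. The metric on $S=K\bs G$ is the one for which $U\mapsto\frac{d}{dt}|_0K\exp(tU)g$ is isometric on $\sfr$. Let $\|g\|$ be the distance from $K$ to $Kg$, and put $\Oc=\{g\mid\|g\|\leq1\}$. Functions on $S$ are identified with left $K$-invariant functions on $G$. On them the Casimir element acts as the Laplacian $\Delta$.

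Write $\sfr=V\oplus W$ with $W=\hf\cap\sfr$ and $V\perp W$, and put $l=\dim V\geq1$. By Mostow's theorem every $g\in G$ can be written as
$$g=k\exp(X)h\qquad(k\in K,\ X\in V,\ h\in H),$$
uniquely up to the action of $K\cap H$. The point $Kh$ is the point of $S_H=K\bs KH$ nearest to $Kg$, and $r(g):=|X|$ is the distance. Since $S_H$ is convex, both are $1$-Lipschitz functions of $Kg$.

We regard a function on $S$ also as a function of $(X,h)\in V\times H$. For $v\in V$ and $w\in W$, let $\partial_{v+w}$ be the derivative along $t\mapsto(X+tv,\exp(tw)h)$. Define operators on $\sfr$ by
$$\sS(X)=\frac{\sinh\ad X}{\ad X},\qquad\sD(X)=\ad X\coth\ad X,\qquad\sM(X)(v+w)=v+\sD(X)w,$$
and put $j(X)=\det\sS(X)\det\sM(X)$. A smooth function on $V$ is called {\it moderate} if each of its derivatives grows at most polynomially.

\begin{lemma}\label{coord}
\begin{enumerate}
\item The functions $\sD$, $\sM^{-1}$ and $\log j$ are moderate.
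\item On left $K$-invariant functions, the Haar measure of $G$ is $j(X)\,dX\,dh$ for a suitable Lebesgue measure $dX$.
\item The right derivative of a function on $S$ by $U\in\gf$ is given at $(X,h)$ by $\partial_\xi$, where
$$\xi=\sM(X)^{-1}\big(\sD(X)U'_\sfr+[X,U'_\kf]\big),\qquad U'_\kf+U'_\sfr=\Ad(h)U.$$
\item For unit vectors $\omega\in V$ and $t>0$ we have $0\leq\frac d{dt}\log j(t\omega)\leq C$. For $t\geq1$ this derivative is at least $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be holomorphic near the strip $|\operatorname{Im}z|\leq1$, with polynomial growth there. Write $F(\ad X)$ as a Cauchy integral over the curve at distance one from the interval $[-\|\ad X\|,\|\ad X\|]$. The resolvent has norm at most one on this curve. Differentiation under the integral shows that $F(\ad X)$ is moderate. This applies to $z\coth z$ and $\log(z^{-1}\sinh z)$.

The operator $\sM$ is block triangular. Its diagonal blocks are the identity and the compression $\sD_W$ of $\sD$ to $W$. As $\sD\geq1$, we have $\sD_W\geq1$ and $\det\sM\geq1$. This proves (1).

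The velocity in $S$ of a curve $g(t)$ is the $\sfr$-component of $g'g^{-1}$. For $g(t)=\exp(X+tv)\exp(tw)h$ this is
$$\sS v+\cosh(\ad X)w=\sS\sM(v+w),$$
which gives (2). For $g(t)=\exp(X)h\exp(tU)$ it is
$$\cosh(\ad X)U'_\sfr+\sinh(\ad X)U'_\kf=\sS\big(\sD U'_\sfr+[X,U'_\kf]\big),$$
which gives (3).

The eigenvalues of $\sS(t\omega)$ are $\sinh(\lambda t)/\lambda t$, where the $\lambda\geq0$ are bounded and the largest is bounded away from zero. The logarithmic derivative of such an eigenvalue lies in $[0,\lambda]$ and increases with $t$ and $\lambda$. Moreover $0\leq\frac d{dt}\sD(t\omega)\leq C$, so that $0\leq\tr(\sD_W^{-1}\frac d{dt}\sD_W)\leq C$. This proves (4).
\end{proof}

\subsection{Geometric balls}
Put $J(X)=|X|^{l-1}j(X)$ and $\area(t)=\int_{|\omega|=1}J(t\omega)\,d\omega=\frac d{dt}|B_t|$. By Lemma \ref{coord}(4), for $t\geq1$ and $s\geq0$,
\begin{equation}\label{vol}
\area(t)\asymp|B_t|,\qquad|B_{t+s}|\lesssim e^{Cs}|B_t|,\qquad e^{ct}\lesssim|B_t|\lesssim e^{Ct}.
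\end{equation}
The unit speed geodesics $t\mapsto K\exp(t\omega)h$ are the gradient lines of $r$. Let $\partial_r$ denote differentiation along them. Then $\Delta r=\partial_r\log J$ outside $S_H$.

Fix a left $K\cap H$-invariant $\psi\in C_c^\infty(H)$ with $\psi\geq0$ and $\int\psi=1$. For a function $\chi$ on $\R$ put
$$f_\chi(k\exp(X)h)=\chi(|X|)\psi(h).$$
We write $f_R$ when $\chi$ is the characteristic function of $(-\infty,R)$. Let
$$\A_R=K\exp\{X\in V\mid|X|\leq R+3\}\supp\psi.$$
By the Lipschitz property of the coordinates and \eqref{vol},
\begin{equation}\label{AR}
|\A_R|\leq|\Oc\A_R|\lesssim|B_R|\qquad(R\geq1).
\end{equation}

\section{Lattice point counting: setup}

\subsection{Convolution with measures}
Let $\nu$ be a finite positive measure on $Y$. For bounded $f$ with compact support in $G$ put
$$(f*\nu)(g\Gamma)=\int_Y\sum_{\gamma\in\Gamma}f(g\gamma x^{-1})\,d\nu(x\Gamma).$$
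The sum is bounded uniformly in $x$ and locally uniformly in $g$. The operation commutes with left translations and with $\Delta$, and
$$\int_Y(f*\nu)\phi=\int_G\int_Yf(g)\phi(gy)\,d\nu(y)\,dg.$$
Let $\mu$ be the invariant probability measure of $Y_H$, viewed as a measure on $Y$. Unfolding gives
\begin{equation}\label{unfold}
(f*\mu)(g\Gamma)=\sum_{\gamma\in\Gamma/\Gamma_H}\int_Hf(g\gamma h)\,dh,\qquad\text{and hence}\quad N_R=f_R*\mu.
\end{equation}
We write $F^\circ=F-\int_YF$, and we measure the size of $\nu$ by
$$E(\nu)=\|\one_\Oc*\nu\|_{L^2(Y)}\gtrsim\nu(Y).$$

\begin{lemma}\label{fold}
\begin{enumerate}
\item If $u$ is supported in $\{\|g\|\leq R\}$, then $\|u*\nu\|_2\lesssim e^{CR}\|u\|_\infty E(\nu)$.
\item If $u$ is supported in a fixed compact set $\Omega$, then $\|u*\nu\|_2\lesssim\|u\|_{L^2(G)}E(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover the support by $O(e^{CR})$ left translates of $\Oc$. For (2), the Cauchy--Schwarz inequality gives $|u*\nu|^2\leq(|u|^2*\nu)(\one_\Omega*\nu)$. Hence
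$$\|u*\nu\|_2^2\leq\|u\|_2^2\,\sup_{g\in\Omega}\int_Y(\one_\Omega*\nu)(gy)\,d\nu(y).$$
Let $\Omega'=\Oc\Omega^{-1}\Omega$. Then $(\one_\Omega*\nu)(gy)\leq(\one_{\Omega'}*\nu)(xy)$ for all $g\in\Omega$ and $x\in\Oc$. Averaging over $x$ bounds the supremum by $|\Oc|^{-1}\la\one_{\Omega'}*\nu,\one_\Oc*\nu\ra$. By (1) this is $O(E(\nu)^2)$.
\end{proof}

\subsection{The cusps of the cycle}
Let $G_H$ be the product of the simple factors of $G$ that lie in $H$. If $\nu$ is $G_H$-invariant, then so is every $u*\nu$, because $G_H$ is normal. For irreducible $\Gamma$ the group $G_H$ is trivial: otherwise the closed proper subset $H\Gamma$ of $G$ would be dense.

\begin{lemma}\label{cusp}
\begin{enumerate}
\item There is a $q>1$ with $N_1\in L^q(Y)$. If $Y_H$ is compact, then $N_1$ is bounded.
\item If $N_1\in L^2(Y)$, then $E(\mu)<\infty$.
\item Suppose that $N_1\in L^q(Y)$ with $1<q\leq2$. For every $M\geq1$ we can write $\mu=\mu_1+\mu_2$ with positive $G_H$-invariant measures such that
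$$E(\mu_1)\lesssim M^{1-q/2},\qquad\mu_2(Y)\lesssim M^{1-q}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y_H$ is compact, the locally bounded function $N_1$ has compact support. In general, let $D(y)=\min\{\|g\|\mid y=g\Gamma\}$. We have $N_R(y)\leq N_{R+\|g\|}(gy)$. Averaging over $g\in\Oc$ gives $N_R(e\Gamma)\lesssim|B_{R+1}|$, and therefore $N_1(y)\lesssim e^{CD(y)}$.

Put $I_t=\{y\in Y_H\mid D(y)>t\}$. By \cite{BC}, a Lie group has no almost invariant vectors in $L^2_0$ of its quotient by a lattice. Apply this to $H$ and $\one_{I_t}-\mu(I_t)$. We obtain $a,c>0$ such that for each large $t$ some $h\in H$ with $\|h\|\leq a$ satisfies $\mu(hI_t\triangle I_t)\geq c\mu(I_t)$. As $hI_t\triangle I_t\subset I_{t-a}\setminus I_{t+a}$, it follows that $\mu(I_{t-a})\geq(1+c)\mu(I_{t+a})$. Thus $\mu(I_t)$ decays exponentially. Since $\int_{D>t}N_1\leq|B_1|\,\mu(I_{t-1})$, we get $N_1\in L^q$ for $q$ close to $1$.

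(2) For compact $\Omega$, formula \eqref{unfold} shows that $\one_\Omega*\mu$ is dominated by a finite sum of translates of $N_1$. This gives (2).

(3) Put $m=\one_{\Oc^2}*\mu$. For $x\in\Oc$ we have
$$(\one_\Oc*\mu)(xy)\leq m(y)\leq(\one_{\Oc^3}*\mu)(xy).$$
By the second inequality and the domination just noted,
$$\int m^{q-1}\,d\mu\lesssim\int_Y(\one_{\Oc^3}*\mu)^{q-1}(\one_\Oc*\mu)<\infty.$$
Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to $\{m\leq M\}$ and $\{m>M\}$. Then $\mu_2(Y)\lesssim M^{1-q}$. The first inequality gives $E(\mu_1)^2\leq|\Oc|\int m\,d\mu_1\lesssim M^{2-q}$.
\end{proof}

\section{Smooth counting}

For $f\in C_c^\infty(G)$ let $\|f\|_{C^n}$ be the largest supremum norm of a right derivative of $f$ of order at most $n$, taken in a fixed basis of $\gf$.

\begin{definition}
A number $p>2$ is {\it admissible} for a set of measures on $Y$ if there are $n$ and $C$ such that
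$$\|(f*\nu)^\circ\|_2\leq C|B_R|^{1-\frac1p}\|f\|_{C^n}E(\nu)$$
for all $\nu$ in the set, all $R\geq1$, and all left $K$-invariant $f\in C_c^\infty(G)$ supported in $\A_R$.
\end{definition}

We use the strong spectral gap in the following form. If $\Gamma$ is irreducible, there is a $p<\infty$ such that all matrix coefficients of $L^2_0(Y)$ lie in $L^p(G)$, and their restrictions to each simple factor $G_i$ lie in $L^p(G_i)$. See \cite{KS} for a dense set of vectors, and \cite{Co}, \cite{SW} for the passage to all vectors.

\begin{prop}\label{low}
\begin{enumerate}
\item If $\Gamma$ is irreducible, every $p>p(\Gamma)$ is admissible for the set of all measures.
\item For every $\Gamma$, some $p<\infty$ is admissible for the set of $G_H$-invariant measures.
\end{enumerate}
\end{prop}

\begin{proof}
A local fundamental solution for a high power of an invariant elliptic operator on $G$ gives $u\in\U(\gf)$ and $e_1,e_2\in C_c(G)$ such that $u*e_1+e_2$ is the Dirac measure at the identity. With $\kappa_1=f*u$ and $\kappa_2=f$ we obtain
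$$(f*\nu)^\circ=\pi(\kappa_1)(e_1*\nu)^\circ+\pi(\kappa_2)(e_2*\nu)^\circ.$$
Here $\|e_i*\nu\|_2\lesssim E(\nu)$. The $\kappa_i$ are left $K$-invariant, supported in $\A_R$, and $O(\|f\|_{C^n})$. It remains to estimate $\pi(\kappa)$ for such a function $\kappa$ with $|\kappa|\leq1$.

(1) By the closed graph theorem, $\|\la\pi(\cdot)v,w\ra\|_{L^p(G)}\lesssim\|v\|\|w\|$ for $K$-fixed $w$. The image of $\pi(\kappa)$ consists of $K$-fixed vectors. H\"older's inequality and \eqref{AR} now give $\|\pi(\kappa)\|\lesssim|B_R|^{1-1/p}$.

(2) Let $L_i\subset L^2(Y)$ be the orthocomplement of the $G_i$-fixed vectors. The space $L^2_0(Y)^{G_H}$ is an orthogonal sum of finitely many $G$-invariant subspaces, each contained in some $L_i$ with $G_i\not\subset H$. Fix such an $i$.

Up to finite index and finite covers, $\Gamma$ is a product of irreducible lattices. Hence the matrix coefficients of $G_i$ on $L_i$ lie in $L^{p_1}(G_i)$ for some $p_1<\infty$. Let $\A_R'$ be the image of $\A_R$ in $G/G_i$. We apply H\"older's inequality first on the cosets of $G_i$ and then on $G/G_i$, and get
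$$\|\pi(\kappa)|_{L_i}\|\lesssim|\A_R|^{1-1/p_1}|\A_R'|^{1/p_1}.$$
So it suffices to show that $|\A_R'|\lesssim|B_R|^{1-c}$ for some $c>0$.

For $X\in\sfr$ let $\varrho(X)$ be the sum of the positive eigenvalues of $\ad X$. This is half the trace norm of $\ad X$, and $e^{\varrho(X)}$ is the norm of $\exp X$ acting on $\bigwedge\gf$. Write $\varrho=\varrho_i+\varrho'$ for the contributions of $\gf_i$ and of the other ideals. Let $\lambda$ and $\lambda'$ be the maxima of $\varrho$ and $\varrho'$ on the unit sphere of $V$. Since $j(X)\geq\det\sS(X)\gtrsim(1+|X|)^{-d}e^{\varrho(X)}$, we have $|B_R|\gtrsim R^{-d}e^{\lambda R}$. The Cartan projection of an element of $\A_R'$ satisfies $\varrho'\leq\lambda'R+C$. The integration formula for the Cartan decomposition then gives $|\A_R'|\lesssim R^Ce^{\lambda'R}$.

We claim that $\lambda'<\lambda$. Otherwise there is a unit vector $X\in V$ with $\varrho'(X)=\lambda$ and $\varrho_i(X)=0$. As $G_i\not\subset H$, some $X_1\in V$ has a non-zero component in $\gf_i$. By convexity of $\varrho'$,
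$$2\lambda+2|t|\varrho_i(X_1)\leq\varrho(X+tX_1)+\varrho(X-tX_1)\leq\lambda\big(|X+tX_1|+|X-tX_1|\big)=2\lambda+O(t^2).$$
This is impossible for small $t\neq0$.
\end{proof}

\section{$L^p$-bounds for generalized matrix coefficients}\label{sec:Lp}

This section is needed only for the version of Theorem \ref{thmB} with $p_H(\Gamma)$. We assume here that $Z$ is wavefront real spherical and that $G_H$ is trivial.

We use the following facts from \cite[Section 2 and Proposition 4.3]{KKSS}. There are a minimal parabolic subgroup $P=MAN$, a parabolic subgroup $Q=LU\supset P$, a compact set $\Omega\subset G$ and a finite set $F\subset G$ with these properties. The non-compact simple factors of $L$ lie in $H$, and $\gf=\pf+\Ad(x)\hf$ for all $x\in F$. With $A^-$ the closed negative chamber,
\begin{equation}\label{polar}
Z=\Omega A^-F\cdot z_0,\qquad|Bax\cdot z_0|\asymp a^{-2\rho_\uf}\quad(a\in A^-,\ x\in F).
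\end{equation}
Here $z_0=H$, the set $B$ is any compact neighborhood of the identity, and $2\rho_\uf=\tr\ad_\uf$.

Let $\omega_i\in\af$ be the basis dual to the negatives of the simple roots. Write $a\in A^-$ as $\exp(\sum t_i\omega_i)$ with $t_i\geq0$, so that $a^{2\rho_\uf}=e^{-\sum\ell_it_i}$. Every $\ell_i$ is positive. Indeed no simple ideal lies in the Lie algebra of $L$, so the highest root of each simple ideal occurs in $\uf$.

Let $\sigma$ be an irreducible unitary representation and $\eta$ an $H$-invariant functional on its smooth vectors. Put $m_{v,\eta}(gH)=\eta(\sigma(g^{-1})v)$, and let $H_\eta$ be the stabilizer of $\eta$. By definition, $p_H(\Gamma)$ is the infimum of the $p\geq1$ such that $m_{v,\eta}\in L^p(G/H_\eta)$ for all $\sigma$ in the support of the $K$-spherical spectrum of $L^2(Y)$, all $\eta$ and all $K$-finite $v$. If $\eta\neq0$ and no simple factor acts trivially in $\sigma$, then $H_\eta/H$ is compact; see the proof of \cite[Lemma 6.2]{KSS1}. In that case $G/H_\eta$ may be replaced by $Z$.

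For an orthonormal basis $U_k$ of $\gf$ put $\mathfrak D=1-\sum U_k^2$ and $\|v\|_{(n)}=\|\mathfrak D^nv\|$. In every unitary representation this norm is equivalent to the usual Sobolev norm of order $2n$, with constants depending only on $G$ and $n$.

Lemma \ref{uniform} below is a variant of the main inequality of \cite{KSS2}. We need a Sobolev norm on the right in place of a supremum norm, so we give a proof. It follows the classical iteration for asymptotics of matrix coefficients \cite[Chapter 4]{W}.

\begin{lemma}\label{ode}
Let $\Pi$ be a monic polynomial of degree $N$ with roots of modulus at most $\Theta$, where $\Theta\geq1$. Let $\phi$ be smooth on $[0,\infty)$, with each derivative $O(e^{\beta t})$. Suppose that $|\phi^{(k)}(0)|\leq c_0$ for $k<N$ and that $|\Pi(\frac d{dt})\phi|\leq c_0e^{\beta t}$. Then for all $\e>0$
$$|\phi(t)|\leq C(N,\e)\,\Theta^Nc_0\,e^{(\beta+\e)t}.$$
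\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise let $z$ be a root of $\Pi$. By induction, $\phi_1=\phi'-z\phi$ is bounded by $C\Theta^Nc_0e^{(\beta+\e/3)t}$. If $\operatorname{Re}z\leq\beta+2\e/3$, we use
$$\phi(t)=e^{zt}\phi(0)+\int_0^te^{z(t-s)}\phi_1(s)\,ds.$$
Otherwise $e^{-zt}\phi(t)\to0$, and we use $\phi(t)=-\int_t^\infty e^{z(t-s)}\phi_1(s)\,ds$.
\end{proof}

\begin{lemma}\label{uniform}
Given $n_0$ and $1\leq p_0<p$, there are $n$ and $C$ with the following property. Suppose that $|\eta(v)|\leq\|v\|_{(n_0)}$ for all smooth $v$, and that $m_{v,\eta}\in L^{p_0}(Z)$ for all $K$-finite $v$. Then $\|m_{v,\eta}\|_{L^p(Z)}\leq C\|v\|_{(n)}$ for all smooth $v$.
\end{lemma}

\begin{proof}
Fix $x\in F$ and put $m_v(a)=m_{v,\eta}(ax\cdot z_0)$ for $K$-finite $v$. Bernstein's invariant Sobolev lemma \cite[Section 3.4]{B} bounds a function at $z$ by $|Bz|^{-1/p_0}$ times an $L^{p_0}$-Sobolev norm. With \eqref{polar} it gives
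\begin{equation}\label{qual}
m_v(a)=O(e^{-\sum\ell_it_i/p_0}),
\end{equation}
with a constant over which we have no control. Consider the assertion
\begin{equation}\label{quant}
|m_v(a)|\leq Ce^{\sum b_it_i}\|v\|_{(n)}\qquad(a\in A^-,\ v\ K\text{-finite}),
\end{equation}
with $C$ and $n$ independent of $\sigma$ and $\eta$. It holds for large $b_i$ by the bound on $\eta$. We show that any one $b_i$ may be replaced by $\max\{b_i-1,-\ell_i/p_0\}+\e$, after increasing $C$ and $n$.

Let $\bar\nf_i$ be the sum of the root spaces $\gf^{-\alpha}$ with $\alpha(\omega_i)<0$. For $X\in\gf^{-\alpha}\subset\bar\nf_i$ write $X=X_\pf+X'$ with $X_\pf\in\pf$ and $X'\in\Ad(x)\hf$. The invariance of $\eta$ gives
$$m_{Xv}(a)=a^\alpha\,m_{(\Ad(a)X_\pf)v}(a).$$
On $A^-$ we have $a^\alpha\leq e^{-t_i}$, and $\Ad(a)X_\pf$ is bounded. So $m_{Xv}$ satisfies \eqref{quant} with $b_i-1$ in place of $b_i$.

The center of the enveloping algebra of the centralizer of $\omega_i$ is finite over the center of $\U(\gf)$, through the Harish-Chandra homomorphism. Hence there are central $z_1,\dots,z_N\in\U(\gf)$ with
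$$(-\omega_i)^N+z_1(-\omega_i)^{N-1}+\dots+z_N\in\bar\nf_i\,\U(\gf).$$
Let $\Pi$ be the monic polynomial whose coefficients are the scalars $\sigma(z_k)$. Freeze the $t_k$ with $k\neq i$, and regard $m_v$ as a function $\phi$ of $t_i$. By \eqref{qual}, \eqref{quant} and the preceding paragraph, Lemma \ref{ode} applies with
$$\beta=\max\{b_i-1,-\ell_i/p_0\},\qquad c_0=Ce^{\sum_{k\neq i}b_kt_k}\|v\|_{(n')}.$$
The factor $\Theta^N$ is absorbed into a higher Sobolev norm, since $|\sigma(z_k)|\|v\|_{(n')}=\|z_kv\|_{(n')}$. This proves the claimed improvement.

Choose $p_0<p_1<p$ and take $\e$ small. After finitely many steps \eqref{quant} holds with $b_i=-\ell_i/p_1$ for all $i$. It extends to smooth $v$ by density, and so it applies to translates of $v$ by elements of a compact set. By \eqref{polar}, for large $B$ the sets $Bax\cdot z_0$ with all $t_i$ integral cover $Z$. Therefore
$$\|m_{v,\eta}\|_p^p\lesssim\|v\|_{(n)}^p\sum_te^{-(p/p_1-1)\sum\ell_it_i}\lesssim\|v\|_{(n)}^p.\qedhere$$
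\end{proof}

\begin{prop}\label{lowH}
Assume that $\Gamma$ is irreducible and $Y_H$ is compact. Then every $p>\max\{2,p_H(\Gamma)\}$ is admissible for $\{\mu\}$.
\end{prop}

\begin{proof}
Decompose the closed $G$-span of $L^2_0(Y)^K$ as a direct integral $\int\sigma_x\,dx$ of irreducible representations. By Moore's ergodicity theorem, for almost all $x$ no simple factor acts trivially in $\sigma_x$.

As $Y_H$ is compact, the local Sobolev lemma gives $n_0$ and a vector $\xi$ such that $\int\phi\,d\mu=\la\mathfrak D^{n_0}\phi,\xi\ra$ for all smooth vectors $\phi$. Put $\eta_x(v)=\la\mathfrak D^{n_0}v,\xi_x\ra$. Multiplication by bounded functions of $x$ commutes with $G$. Testing on countable dense sets of vectors and of elements of $H$, we see that $\eta_x$ is $H$-invariant for almost all $x$.

Put $\phi^H(gH)=\int\phi(gy)\,d\mu(y)$. Then $\phi^H=\int m_{\phi_x,\eta_x}\,dx$, and Lemma \ref{uniform} gives
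$$\|\phi^H\|_{L^p(Z)}\lesssim\int\|\phi_x\|_{(n)}\|\xi_x\|\,dx\lesssim\|\phi\|_{(n)}.$$
For $K$-invariant $\phi$ we have $\mathfrak D\phi=(1-\Delta)\phi$. So for real smooth $\phi\in L^2_0(Y)^K$ and $\phi_1=(1-\Delta)^{-n}\phi$,
$$|\la f*\mu,\phi\ra|=\Big|\int_G(1-\Delta)^nf\cdot\phi_1^H\Big|\lesssim\|f\|_{C^{2n}}\int_{B_{R+4}}|\phi_1^H|\lesssim\|f\|_{C^{2n}}|B_R|^{1-\frac1p}\|\phi\|_2.\qedhere$$
\end{proof}

\section{The wave equation}\label{sec:wave}

We return to general $Z$ and $\Gamma$. Fix $\e>0$ and $t_0\in(0,1]$. Let $R$ be large and let
$$T\geq e^{\e R},\qquad\Lambda=(|B_R|/T)^{1/2}.$$
In particular every fixed power of $R$ is $o(T)$.

We consider real functions of $t\in\R$ and $Kg\in S$ on the domain
$$t_0\leq t\leq R,\qquad|r(g)-t|\leq t_0/2,$$
or on its slice $t=R$. A family of such functions, depending on $R$, is called {\it tame} if it is supported over a fixed compact subset of $H$ and each of its derivatives in $(t,X,h)$, including that of order zero, is $O(R^C)$ for some $C$. By Lemma \ref{coord}, the operator $\Delta$ preserves tameness.

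\begin{prop}\label{high}
There is an $n=n(\e)$ with the following property. Let $b$ be tame on the slice $t=R$. Let $\chi$ be the $n$-th derivative of a real function taken from a fixed bounded set of smooth functions supported in $[-1,1]$. Then $f=b\,\chi(T(r-R))$ satisfies
$$\|\Delta^m(f*\nu)\|_2\lesssim(1+\|b\|_\infty)\,T^{2m}\Lambda\,E(\nu)\qquad(m=0,1,2,\dots).$$
\end{prop}

\begin{proof}
{\it Step 1: an approximate solution.} Put $\Box=\partial_t^2-\Delta$ and $\Tc=2(\partial_t+\partial_r)+\Delta r$. Let $\chi_0=\chi$, and let $\chi_{k+1}$ be the compactly supported primitive of $\chi_k$ for $k<n$. In the formulas below each $\chi_k$ is evaluated at $T(r-t)$. Since $|\nabla r|=1$,
$$\Box(a\chi_{k+1})=(\Box a)\chi_{k+1}-T(\Tc a)\chi_k.$$
We define amplitudes $a_k$ by
$$\Tc a_0=0,\quad a_0|_{t=R}=b,\qquad\qquad\Tc a_{k+1}=\Box a_k,\quad a_{k+1}|_{t=R}=\partial_ta_k|_{t=R}.$$
To solve these equations, put
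$$X^*=(|X|+R-t)\frac X{|X|},\qquad\alpha(t,X)=\Big(\frac{J(X^*)}{J(X)}\Big)^{1/2}.$$
Then $\Tc(\alpha c)=2\alpha(\partial_t+\partial_r)c$ for every function $c$. By Lemma \ref{coord}, $\alpha\lesssim e^{CR}$ and each derivative of $\log\alpha$ is bounded by a power of $R$. Hence $c\mapsto\alpha^{-1}\Box(\alpha c)$ preserves tameness.

Write $a_k=\alpha c_k$. Then $c_0=b(X^*,h)$. The function $c_{k+1}$ is obtained from tame data at $t=R$ by integrating $\frac12\alpha^{-1}\Box(\alpha c_k)$ along the lines on which $X/|X|$, $h$ and $r-t$ are constant. By induction all $c_k$ are tame. Put
\begin{equation}\label{w}
w=-\sum_{k=0}^{n-1}T^{-k-1}a_k\chi_{k+1}.
\end{equation}
For each $t\in[t_0,R]$ this is a left $K$-invariant function in $C_c^\infty(G)$. The sums telescope and give
\begin{equation}\label{residual}
\Box w=-T^{-n}(\Box a_{n-1})\chi_n,\qquad\partial_tw|_{t=R}=f-T^{-n}(\partial_ta_{n-1})\chi_n|_{t=R}.
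\end{equation}

{\it Step 2: conservation of energy.} We may assume that $E(\nu)<\infty$. Then $\Phi=w*\nu$ is a smooth $K$-invariant vector of $L^2(Y)$ for each $t$. Its energies
$$\Ec_m(t)=\big(\|\partial_t\Delta^m\Phi\|_2^2-\la\Delta^{m+1}\Phi,\Delta^m\Phi\ra\big)^{1/2}$$
satisfy $|\Ec_m(R)-\Ec_m(t_0)|\leq\int_{t_0}^R\|\Delta^m\Box\Phi\|_2\,dt$.

Apply $\Delta^m$ to either of the two remainders in \eqref{residual}, and convolve with $\nu$. By Lemma \ref{fold}(1) the result has $L^2$-norm $O(T^{2m-n}R^Ce^{C_0R}E(\nu))$, where $C_0$ does not depend on $m$ or $n$. We enlarge $C_0$ so that also $|B_R|\lesssim e^{C_0R}$, and choose $n$ with $\e(n-2)\geq C_0+1$. Then
\begin{equation}\label{energy}
|\Ec_m(R)-\Ec_m(t_0)|+\|\Delta^m(\partial_t\Phi(R)-f*\nu)\|_2\lesssim T^{2m-2}E(\nu).
\end{equation}

{\it Step 3: the energy at time $t_0$.} At this time $w$ is supported in the set $\Sigma$ where $|r-t_0|\leq1/T$ and $h$ lies in a fixed compact set. On $\Sigma$ all derivatives of $r$ are bounded. A derivative falling on an amplitude costs only $R^C\lesssim T$, and the terms with $k\geq1$ carry an extra factor $T^{-k}$. Hence, for every $m$,
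$$T|\Delta^mw|+|\Delta^m\partial_tw|\lesssim(1+\|b\|_\infty)\,T^{2m}\alpha\,\one_\Sigma\qquad(t=t_0).$$
By the definition of $\alpha$ and \eqref{vol},
$$\int_\Sigma\alpha^2\,dg\lesssim\int_{|s|\leq1/T}\area(R+s)\,ds\lesssim\Lambda^2.$$
Lemma \ref{fold}(2) now gives $\Ec_m(t_0)\lesssim(1+\|b\|_\infty)T^{2m}\Lambda E(\nu)$. Since $\|\Delta^m\partial_t\Phi(R)\|_2\leq\Ec_m(R)$ and $T^{-2}\lesssim\Lambda$, the proposition follows from \eqref{energy}.
\end{proof}

\section{Error term estimates}

We shall use the local Sobolev inequality on $S$ at the scale $1/\tau$. For a $K$-invariant function $F$ on $Y$, for $\tau\geq1$ and $4m>d$, it reads
\begin{equation}\label{sob}
|F(y)|\lesssim\tau^{d/2}\big(\|F\|_2+\tau^{-2m}\|\Delta^mF\|_2\big),
\end{equation}
locally uniformly in $y$.

\subsection{From smooth to sharp cutoffs}

\begin{prop}\label{sharp}
Let $p_0$ be admissible for a set of measures, and let $p>p_0$. For $\nu$ in this set put $\Rc_t=f_t*\nu-|B_t|\nu(Y)$. Then for large $R$
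\begin{equation}\label{max}
\Big\|\sup_{R\leq t\leq R+1}|\Rc_t|\Big\|_2\lesssim|B_R|^{1-\frac1p}E(\nu).
\end{equation}
If $0<\delta\leq1$ is fixed and $T\asymp|B_R|^\delta$, then locally uniformly in $y$
\begin{equation}\label{point}
|\Rc_R(y)|\lesssim\Big(|B_R|^{1-\frac1p}+|B_R|^{\frac12}T^{\frac{d-1}2}\Big)E(\nu)+\frac{|B_R|}T\nu(Y).
\end{equation}
\end{prop}

\begin{proof}
For \eqref{max} we take $\delta=1$. Let $\e>0$ be small, let $n=n(\e)$, and put $T_0=e^{2\e R}$. We may assume that $T/T_0$ is a power of $2$.

Choose real $\beta,\vartheta\in C_c^\infty(-\frac12,\frac12)$ of integral one, such that $\beta\geq0$ and $\int s^k\vartheta(s)\,ds=0$ for $1\leq k\leq n$. Write $\beta_\tau(s)=\tau\beta(\tau s)$, and similarly for $\vartheta$. Put
$$\varsigma=\one_{(-\infty,0)}*\beta_T,\qquad F_t=(f_{\varsigma(\cdot-t)}*\nu)^\circ.$$
Since $\varsigma(s+1/T)\leq\one_{(-\infty,0)}(s)\leq\varsigma(s-1/T)$, we obtain from \eqref{vol} that for $R\leq t\leq R+1$
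\begin{equation}\label{sandwich}
|\Rc_t|\leq\max_\pm|F_{t\pm1/T}|+C|B_R|\nu(Y)/T.
\end{equation}

Decompose
$$\varsigma=\varsigma*\vartheta_{T_0}+\sum_{\tau=2^kT_0<T}\varsigma*(\vartheta_{2\tau}-\vartheta_\tau)+(\varsigma-\varsigma*\vartheta_T).$$
The functions $\vartheta_2-\vartheta$ and $\beta-\beta*\vartheta$ have vanishing moments of orders $0,\dots,n$. Hence each term after the first has the form $\chi(\tau s)$, with $\tau=T$ for the last one. The functions $\chi$ and $\chi'$ are as in Proposition \ref{high}, for a bounded set that does not depend on $\tau$ or $T$. Accordingly we write $F_t=F_t^{\rm low}+\sum_\tau F_t^\tau$.

Let $R-1\leq t\leq R+2$, let $i\in\{0,1\}$, and let $m$ be bounded in terms of $d$. Proposition \ref{high} with $b=\psi$ gives
\begin{equation}\label{hi}
\|\partial_t^i\Delta^mF_t^\tau\|_2\lesssim\tau^{i+2m-\frac12}|B_R|^{\frac12}E(\nu).
\end{equation}
The function on $G$ that defines $F_t^{\rm low}$ is smooth and supported in $\A_R$. By Lemma \ref{coord}, its derivatives of any fixed order are $O((T_0R)^C)$, with $C$ independent of $\e$. So by admissibility, once $\e$ is small enough,
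\begin{equation}\label{lo}
\|\partial_t^i\Delta^mF_t^{\rm low}\|_2\lesssim(T_0R)^C|B_R|^{1-\frac1{p_0}}E(\nu)\lesssim|B_R|^{1-\frac1p}E(\nu).
\end{equation}

On $I=[R-1,R+2]$ every smooth function of $t$ satisfies $\sup_I|F|^2\lesssim\int_I|F|^2+\int_I|F\,\partial_tF|$. We apply this to each piece and integrate over $Y$. By \eqref{hi}, the supremum of $|F_t^\tau|$ has $L^2$-norm $O(|B_R|^{1/2}E(\nu))$. There are $O(R)$ values of $\tau$, and $p>2$. Together with \eqref{lo} and \eqref{sandwich} this proves \eqref{max}.

By \eqref{sob} and \eqref{hi} we have $|F_t^\tau(y)|\lesssim\tau^{(d-1)/2}|B_R|^{1/2}E(\nu)$. As $d\geq2$, the sum over $\tau$ is dominated by $\tau=T$. For $F_t^{\rm low}$ we use \eqref{lo} and \eqref{sob} with $\tau=1$. This proves \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For bounded $R$ there is nothing to prove, by Lemma \ref{cusp}. By the same lemma $E(\mu)<\infty$. Proposition \ref{low}(1) or Proposition \ref{lowH} provides an admissible $p_0<p$. The maximal inequality is then \eqref{max} for $\nu=\mu$. We apply it with a slightly smaller $p$ and integral $R$. As $|B_R|$ grows exponentially, the Borel--Cantelli lemma gives the bound for almost every $y$. Part (2) is \eqref{point} with $T=|B_R|^{1/(d+1)}$.
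\end{proof}

\subsection{Non-compact cycles}

\begin{theorem}\label{thm:q}
Suppose that $N_1\in L^q(Y)$ with $1<q\leq2$, and put $q'=q/(q-1)$. Let $\Gamma$ be irreducible and $p>p(\Gamma)$. Then for $R\geq1$
$$\Big\|\sup_{R\leq t\leq R+1}\big|N_t-|B_t|\big|\,\Big\|_{L^1(Y)}\lesssim|B_R|^{1-\frac2{pq'}}.$$
If $q=2$, the same bound holds in $L^2(Y)$. Moreover, locally uniformly in $y$,
$$N_R(y)=|B_R|+O(|B_R|^{1-\delta}),\qquad\delta=\min\Big\{\frac2{pq'},\frac1{d-1+q'}\Big\}.$$
For reducible $\Gamma$ all of this holds with some $p<\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{low}, some $p_0<p$ is admissible for all $G_H$-invariant measures. For $q=2$ the $L^2$-bound is \eqref{max} with $\nu=\mu$. In general, split $\mu=\mu_1+\mu_2$ as in Lemma \ref{cusp}(3).

We apply \eqref{max} to $\mu_1$. For $\mu_2$ we use $0\leq f_t*\mu_2\leq f_{R+1}*\mu_2$. The $L^1$-norm in question is then
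$$\lesssim|B_R|^{1-\frac1p}M^{1-\frac q2}+|B_R|M^{1-q}.$$
The choice $M=|B_R|^{2/(pq)}$ gives the first assertion.

For $x\in\Oc$ we have $(f_R*\mu_2)(y)\lesssim(\one_{\Oc\A_R}*\mu_2)(xy)$. Averaging over $x$ and using \eqref{AR}, we get $(f_R*\mu_2)(y)\lesssim|B_R|\mu_2(Y)$, locally uniformly in $y$. Take $T=|B_R|^\delta$ and $M^{q-1}=T$. Then $\mu_2(Y)\lesssim1/T$ and $E(\mu_1)\lesssim T^{q'/2-1}$. By \eqref{point} for $\mu_1$,
$$\Big|\frac{N_R(y)}{|B_R|}-1\Big|\lesssim\Big(|B_R|^{-\frac1p}+|B_R|^{-\frac12}T^{\frac{d-1}2}\Big)T^{\frac{q'}2-1}+\frac1T.$$
By the choice of $\delta$, the right side is $O(1/T)$.
\end{proof}

Theorem \ref{thmA} follows from Theorem \ref{thm:q} and Lemma \ref{cusp}(1).

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $N_1\in L^2(Y)$, since otherwise $\|N_t\|_2=\infty$ for $t\geq1$.

The subspaces $S_H\gamma^{-1}$, $\gamma\in\Gamma/\Gamma_H$, form a locally finite family. Those different from $S_H$ meet it in sets of lower dimension. So there are $x\in S_H$ and $t_0\in(0,1]$ such that the ball of radius $5t_0$ about $x$ meets no member of the family other than $S_H$.

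We run the construction of Section \ref{sec:wave} with this $t_0$, with $T=e^{\e R}$, $\nu=\mu$ and $b=\psi$. For $\chi\neq0$ we take the $2n$-th derivative of a real function in $C_c^\infty(-1,1)$. Then Proposition \ref{high} applies to each of $\chi_0,\dots,\chi_n$.

We first show that $\Ec_0(t_0)\gtrsim\Lambda$. At time $t_0$ we have $\partial_tw=\alpha\psi\chi+O(R^CT^{-1}\alpha\one_\Sigma)$. After convolution with $\mu$ the remainder has norm $o(\Lambda)$, by Lemma \ref{fold}(2). By \eqref{unfold} the main term becomes
$$\sum_{\gamma\in\Gamma/\Gamma_H}\alpha(g\gamma)\,\chi\big(T(r(g\gamma)-t_0)\big),$$
where $\alpha>0$ is viewed as a function on $K\bs G/H$. Here $r(g\gamma)$ is the distance from $Kg$ to $S_H\gamma^{-1}$.

Let $Kg$ lie within $3t_0$ of $x$. Every non-zero term then has $S_H\gamma^{-1}=S_H$, and so $r(g\gamma)=r(g)$. All terms therefore have the same sign, and the sum is at least $\alpha(g)|\chi(T(r(g)-t_0))|$ in modulus. The ball of radius $3t_0$ maps to $K\bs Y$ with bounded multiplicity. It contains all $K\exp(X)h$ with $|X|\leq2t_0$ and $Kh$ within $t_0$ of $x$. So the squared $L^2$-norm of the sum is
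$$\gtrsim\int\chi(Ts)^2\area(R+s)\,ds\gtrsim\Lambda^2.$$
Thus $\Ec_0(t_0)\gtrsim\Lambda$, and \eqref{energy} gives $\Ec_0(R)\gtrsim\Lambda$.

Next we bound $\Ec_0(R)$ from above. For $i=0,1$ put $u_i=f_{\chi_i(T(\cdot-R))}*\mu$. By \eqref{energy}, $\partial_t\Phi(R)=u_0+o(\Lambda)$ in $L^2$. Integrating by parts $n$ times, we find
$$\int_Yu_0=\int\chi(T(s-R))\area(s)\,ds=O(T^{-n}R^C|B_R|)=o(\Lambda).$$
By \eqref{w}, $\Phi(R)=-T^{-1}u_1+\Phi'$, where $\Phi'$ collects the terms with $k\geq1$. Proposition \ref{high} with $b=a_k|_{t=R}$ gives $\|\Delta^m\Phi'\|_2\lesssim R^CT^{2m-2}\Lambda$. Hence $|\la\Delta\Phi',\Phi'\ra|=o(\Lambda^2)$. The same proposition gives
$$|\la\Delta u_1,u_1\ra|\leq\|\Delta u_1\|_2\|u_1^\circ\|_2\lesssim T^2\Lambda\|u_1^\circ\|_2.$$
Altogether
$$\Lambda\lesssim\Ec_0(R)\lesssim\|u_0^\circ\|_2+(\Lambda\|u_1^\circ\|_2)^{1/2}+o(\Lambda).$$
So $\|u_i^\circ\|_2\gtrsim\Lambda$ for $i=0$ or $i=1$.

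Finally,
$$u_i^\circ=-\int T\chi_i'(T(t-R))\,(N_t-|B_t|)\,dt.$$
Hence $\sup_{|t-R|\leq1}\|N_t-|B_t|\|_2\gtrsim\Lambda$. If $Y$ is compact, then $\|u_i^\circ\|_\infty\lesssim T^{d/2}\Lambda$ by \eqref{sob} and Proposition \ref{high}. Thus $\|u_i^\circ\|_1\gtrsim T^{-d/2}\Lambda$, and the same lower bound holds for $\sup_{|t-R|\leq1}\|N_t-|B_t|\|_1$. Since $\e$ was arbitrary, the theorem follows from \eqref{vol}.
\end{proof}

\section{Triple spaces}

Let $G_0=\SO_e(1,n)$ and $Z=G_0^3/\operatorname{diag}G_0$, with $\Gamma$ irreducible and $Y_H$ compact. This space is wavefront and $d=3n$. For $p>\max\{2,p_H(\Gamma)\}$, Theorem \ref{thmB} gives $\err(R,\Gamma)\lesssim|B_R|^{-1/p}$ and the pointwise saving $\min\{1/p,1/(3n+1)\}$. The saving stated for $\err(R,\Gamma)$ in \cite[Theorem B]{KSS1} is $1/((6n+3)p)$.

That statement was derived from Hypothesis A, which turns out to be too strong. The hypothesis concerns any set of spherical representations whose generalized matrix coefficients lie in a common $L^p$. Its part (A2) asks for a compact set $\Omega$ and a constant $c$ with $\|m_{v,\eta}\|_\infty\leq c\sup_\Omega|m_{v,\eta}|$ for all representations in the set, all $\eta$ and all $K$-fixed $v$.

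\begin{prop}
Hypothesis A fails for the triple space with $n=2$.
\end{prop}

\begin{proof}
Consider the tensor products of three unitary spherical principal series with Laplace eigenvalues $\frac14+\tau^2$, $\frac14$, $\frac14$, where $\tau\geq1$. Each has an invariant functional $\eta\neq0$ \cite{BR}. Let $F=m_{v,\eta}$ with $v\neq0$ fixed by $K$. By \cite[(8.1) and (8.3)]{KSS1}, $F$ is bounded and lies in $L^p(Z)$ for all $p>2$. The integrability extends to all $K$-finite vectors by \cite[Lemma 7.2]{KKSS}, and to all smooth vectors by Lemma \ref{uniform}. So the hypothesis applies to this set.

View $F$ as a function of three points $x_1,x_2,x_3$ of the hyperbolic plane. It is invariant under the diagonal action of $G_0$. Hence a right derivative in $x_1$ equals minus the sum of the corresponding derivatives in $x_2$ and $x_3$. It follows that $(\frac14+\tau^2)F=\mathcal PF$ for a fixed second order operator $\mathcal P$ in $(x_2,x_3)$.

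In these two variables $F$ solves the elliptic equation $(\Delta_2+\Delta_3+\frac12)F=0$, which does not involve $\tau$. Interior estimates give
$$(\tfrac14+\tau^2)\sup_\Omega|F|\leq C_\Omega\|F\|_\infty$$
for every compact $\Omega$. This contradicts (A2) as $\tau\to\infty$.
\end{proof}

Along this family the quotient of gamma factors used in \cite[Section 8.1]{KSS1} decays exponentially, so Stirling's formula does not give the lower bound (8.7) of that paper. The error estimate stated there is nevertheless true, by Theorem \ref{thmB}.

\section{Outlook}

When $\Gamma$ is irreducible, $Y_H$ is compact and the spectrum is tempered, Theorems \ref{thmB} and \ref{thmC} determine the exponent of the mean square error. For compact $Y$ they also determine that of $\err(R,\Gamma)$.

In the non-tempered case the saving $1/p(\Gamma)$ cannot be improved in general. On a compact hyperbolic surface with first positive eigenvalue $s(1-s)$, $s>\frac12$, one has $p(\Gamma)=1/(1-s)$, and Selberg's formula contains a term of size $|B_R|^s$. We do not determine the exact exponent for an individual non-tempered lattice of higher rank. Nor do we know whether the dependence on $q$ in Theorem \ref{thm:q} is optimal.

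A pointwise saving larger than $1/(d+1)$ for all tempered lattices would include an improvement of Selberg's exponent $2/3$ in the hyperbolic circle problem, and we do not obtain one. Finally, the wave equation is tied to the Riemannian distance, and our results make no assertion about balls defined by a norm on a representation of $G$.

\end{document}
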